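\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[The range of injectivity]{Hochschild cohomology and incidence algebras: the range of injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the degrees in which Redondo's morphism, from the Hochschild cohomology of an associated incidence algebra to that of a given algebra, is injective under natural conditions on the relations. We also show that, for maximal presentations, the embedding of the characters of the fundamental group in $\HH^1$ extends to degree two but not to degree three.
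\end{abstract}

\maketitle

\section{Introduction}

Our aim is to find the degrees in which the cohomology of the poset attached to a presentation of an algebra embeds in the Hochschild cohomology of that algebra.

Throughout, $A$ is a basic, connected, finite dimensional algebra over an algebraically closed field $k$, and $(Q,I)$ is a presentation of $A$. Assem and de la Pe\~na \cite{AP}, and de la Pe\~na and Saor\'\i n \cite{PS}, embedded $\Hom(\pi_1(Q,I),k^+)$ in $\HH^1(A)$. For the incidence algebra of a poset much more is known: its Hochschild cohomology is the simplicial cohomology of the poset \cite{GS,C}.

Reynaud \cite{Re2} attached to $(Q,I)$ a poset $\Sigma$ of classes of paths, and hence an incidence algebra $A(\Sigma)$. For homotopy coherent presentations, Redondo \cite{R} constructed a morphism of complexes $\Phi$ which induces maps
\[\HH(\Phi^n):\HH^n(A(\Sigma))\to\HH^n(A).\]
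Her main result \cite[Theorem 16]{R} is that $\HH(\Phi^n)$ is injective if the presentation is right compatible and the map of cochains $\Phi^{n-1}$ is surjective. The last hypothesis is strong. For $n\ge2$ it forces $\dim e_xAe_y=1$ whenever a non-zero path of length at least $n-1$ joins $x$ to $y$.

Comparisons in all degrees are known for some algebras with a basis that is multiplicative up to scalars. Martins and de la Pe\~na \cite{MP} compared simplicial and Hochschild cohomology for algebras with a semi-normed basis, and obtained an embedding in the schurian case. Bustamante \cite{B} interpreted these simplicial groups by means of a classifying space, and obtained an isomorphism for schurian, triangular, semi-commutative algebras. For category algebras, Xu \cite{X} proved that the cohomology of the category is a direct summand of the Hochschild cohomology; see also \cite{Lo,ST}.

One would like to drop the surjectivity hypothesis from Redondo's theorem. We show that this is impossible, already in degree two for an algebra of dimension $10$, and we find what holds instead. Call a presentation \emph{cancellative} if classes of paths can be cancelled from non-zero products, and \emph{binomial} if $I$ is generated by relations with at most two terms. For a homotopy coherent presentation, Theorem~\ref{main} shows that $\HH(\Phi^n)$ is injective
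\begin{itemize}
\item for $n\le1$, always (this is essentially contained in \cite{AP,PS,Re2});
\item for $n\le2$, if the presentation is right compatible and cancellative, however many terms its relations have;
\item for all $n$, if it is moreover binomial.
\end{itemize}
These ranges are exact for each of the eight combinations of the three conditions, see Theorem~\ref{sharp}. Changing the presentation does not help: the cohomology of any finite connected poset occurs as $\HH^*(A(\Sigma))$ for an algebra $A$ of global dimension at most two, all of whose presentations give the same $\Sigma$.

We prove the positive results first for a cell complex $X$ in place of $\Sigma$. In that form they need neither coherence nor compatibility. Theorem~\ref{regular} bounds the kernel for an arbitrary presentation and yields Redondo's theorem as a special case. Its proof uses the projection onto diagonal cochains, as in \cite{MP,Lo}; cancellation plays a similar role in \cite{ST}.

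Finally, suppose that $Q$ has no loops or that $k$ has characteristic zero. Theorem~\ref{group} shows that $H^2(\pi_1(Q,I),k^+)$ embeds in $\HH^2(A)$ for every maximal presentation. Every algebra has such a presentation, and the analogous statement in degree three is false. Our two arguments in degree two adapt to cocycles the eigenvector method used for derivations in \cite{FGM,LM,BR}. We do not address the question, raised in \cite{R}, of classifying the algebras for which $\HH(\Phi^*)$ is bijective.

Section 2 fixes notation. Section 3 describes $\Sigma$, $X$ and the comparison morphisms, and Section 4 discusses the conditions on presentations. The theorems are proved in Section 5. Section 6 contains the examples which show that they are sharp.

\section{Preliminaries}

\subsection{Quivers and relations}

A presentation is a surjective morphism $\nu:kQ\to A$ whose kernel $I$ is admissible. Paths are composed from left to right. A path $w$ has origin $o(w)$, terminus $t(w)$ and image $\overline w=\nu(w)$, and it is \emph{non-zero} if $w\notin I$. We put $A(x,y)=e_xAe_y$. The algebra is \emph{constricted} if $\dim A(x,y)=1$ whenever there is an arrow from $x$ to $y$.

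A \emph{minimal relation} is an element $\sum_{i=1}^m\lambda_iw_i\in I$, with $m\ge2$, distinct paths $w_i$ and non-zero coefficients, such that no non-empty proper subsum lies in $I$. The $w_i$ are then parallel non-zero paths of length at least two. The ideal $I$ is spanned by its paths and its minimal relations. If $I$ is homogeneous with respect to some partition of the set of paths, then every minimal relation lies in a single part.

\subsection{Incidence algebras}

For a finite poset $P$, let $C_*(P)$ be the simplicial chain complex over $k$, with basis the chains $p_0>\dots>p_n$ and boundary $\delta$. Let $C^*(P)$ be its dual and $H^*(P)$ its cohomology. Following \cite{GS,C}, we identify $H^*(P)$ with the Hochschild cohomology of the incidence algebra of $P$.

\subsection{Fundamental group}\label{pi1}

Homotopy is the smallest equivalence relation on the walks of $Q$ which is compatible with concatenation, cancels an arrow against its formal inverse, and identifies the paths of each minimal relation. The classes of closed walks at a vertex $x_0$ form the group $\pi_1(Q,I)$.

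Suppose that $A$ is graded by a group, that the $e_x$ have degree $1$, and that the images of the arrows are homogeneous. Then the degree extends multiplicatively to walks. It is constant on homotopy classes, because $I$ is homogeneous.

\subsection{Hochschild cohomology}

Let $E$ be the span of the $e_x$. By \cite{C}, $\HH^*(A)$ is the cohomology of the complex $C^n(A)=\Hom_{E^e}((\rad A)^{\otimes_E n},A)$. The differential of $g\in C^{n-1}(A)$, for $n\ge2$, is
\begin{multline*}
(bg)(a_1,\dots,a_n)=a_1g(a_2,\dots,a_n)+\sum_{i=1}^{n-1}(-1)^ig(a_1,\dots,a_ia_{i+1},\dots,a_n)\\
+(-1)^ng(a_1,\dots,a_{n-1})a_n,
\end{multline*}
and $(bg)(a)=ag(1)-g(1)a$ for $g\in C^0(A)$.

\section{Associated poset and associated complex}

\subsection{The poset $\Sigma$}

Let $\sim$ be the smallest equivalence relation on paths which is compatible with concatenation and identifies the paths of each minimal relation. The presentation is \emph{homotopy coherent} if no non-zero path is equivalent to a path in $I$. In that case $\Sigma$ is the set of classes of non-zero paths, ordered by
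\[s\ge s'\iff s'=vsu\ \text{ for some }u,v\in\Sigma.\]
This is a partial order, since the longest path of $vsu$ is longer than that of $s$ unless $u$ and $v$ are trivial.

\subsection{The complex $X$}

Now let $(Q,I)$ be arbitrary. Let $\equiv$ be the smallest equivalence relation on the \emph{non-zero} paths such that
\begin{itemize}
\item[(a)] the paths of a minimal relation are equivalent;
\item[(b)] if $w_1\equiv w_1'$ and $w_2\equiv w_2'$, and both $w_1w_2$ and $w_1'w_2'$ are non-zero paths, then $w_1w_2\equiv w_1'w_2'$.
\end{itemize}
From now on a \emph{class} is a class $[w]$ for $\equiv$. Equivalent paths are parallel, and a path of length at most one is alone in its class.

If the presentation is homotopy coherent, then $\equiv$ is the restriction of $\sim$. Indeed, $\sim$ is generated by the moves which replace a subpath by another path of the same minimal relation, and by coherence these moves keep a path non-zero. So in this case the classes are the elements of $\Sigma$.

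For a class $s$, let $A_s$ be the span of the images of its paths. By (a), $A=\bigoplus_sA_s$. By (b), if $A_sA_r\ne0$ there is a unique class $sr$ with $A_sA_r\subseteq A_{sr}$. We write $sr$ only in this case.

For $n\ge1$, an \emph{$n$-cell} is a sequence $\sigma=(s_1,\dots,s_n)$ of classes of non-trivial paths such that $A_{s_1}\cdots A_{s_n}\ne0$. We put $|\sigma|=s_1\cdots s_n$. The $0$-cells are the vertices, and $|x|=e_x$. The face $d_0\sigma$ omits $s_1$, the face $d_n\sigma$ omits $s_n$, and for $0<i<n$ the face $d_i\sigma$ replaces $s_i,s_{i+1}$ by $s_is_{i+1}$. For $n=1$ we put $d_0s=t(s)$ and $d_1s=o(s)$.

This defines a finite semi-simplicial set $X$. We write $C_*(X)$ for its chain complex over $k$, with $\partial=\sum(-1)^id_i$, and $C^*(X)$ for the dual. For homotopy coherent presentations, $X$ is the classifying space of \cite{B}.

\subsection{The comparison morphisms}

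Define $\Psi:C^*(X)\to C^*(A)$ by $\Psi(f)(e_x)=f(x)e_x$ in degree zero, and by
\[\Psi(f)(a_1,\dots,a_n)=f(s_1,\dots,s_n)\,a_1\cdots a_n\qquad(a_i\in A_{s_i}).\]
The right-hand side is read as zero if $(s_1,\dots,s_n)$ is not a cell. The map $\Psi$ is injective. It commutes with the differentials, since the $i$-th term of $b\Psi(f)(a_1,\dots,a_n)$ is $(-1)^if(d_i\sigma)a_1\cdots a_n$, where $\sigma=(s_1,\dots,s_n)$.

If the presentation is homotopy coherent, define $T:C_*(X)\to C_*(\Sigma)$ by $T(x)=e_x$ and
\[T\sigma=\bigl(Td_n\sigma+(-1)^nTd_0\sigma\bigr)>|\sigma|\]
for an $n$-cell $\sigma$. Here $|\sigma|$ is appended to each chain in the bracket. By \cite[Lemma 12]{R}, $T$ is a morphism of complexes. Redondo's morphism is
\[\Phi=\Psi\circ T^*:C^*(\Sigma)\to C^*(X)\to C^*(A).\]
Unwinding the definition, $T\sigma$ is a signed sum of chains which start at a vertex of $\sigma$ and multiply at each step by the adjacent $s_i$, on the left or on the right. The chain which uses only right multiplications has sign $+1$.

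\section{Compatible, cancellative and binomial presentations}

\begin{definition}
A homotopy coherent presentation is \emph{right compatible} \cite{R} if for all $s>s'$ one can choose $\tau(s,s')\in\Sigma$ such that $s'=vs\,\tau(s,s')$ for some $v$, and
\[\tau(s,s'')=\tau(s,s')\tau(s',s'')\quad\text{whenever }s>s'>s''.\]
We put $\tau(s,s)=e_{t(s)}$.
\end{definition}

\begin{definition}
Let $(Q,I)$ be any presentation.
\begin{itemize}
\item[(i)] It is \emph{cancellative} if, for classes, each of the equalities $sr=sr'$ and $rs=r's$ implies $r=r'$.
\item[(ii)] Its \emph{arrows cancel} if an equivalence of non-zero paths $w\alpha w'\equiv wpw'$, with $\alpha$ an arrow and $p$ a path, implies $p=\alpha$.
\item[(iii)] It is \emph{binomial} if $I$ is generated by paths and by elements $w-\lambda w'$, with $w,w'$ parallel paths.
\end{itemize}
\end{definition}

Arrows cancel in a cancellative presentation, since an arrow is alone in its class. They also cancel in every presentation of a constricted algebra, since no other non-zero path is then parallel to an arrow.

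\begin{lemma}\label{binomial}
In a binomial presentation, two non-zero paths are equivalent if and only if their images are proportional. Thus $\dim A_s=1$ for every class $s$, and the presentation is homotopy coherent.
\end{lemma}

\begin{proof}
The ideal $I$ is spanned by paths and by relations $w-\lambda w'$ between non-zero paths. So it is homogeneous for the partition of paths by the subspace $k\overline w$. Hence proportionality satisfies (a), and it clearly satisfies (b). Conversely, two distinct proportional non-zero paths form a minimal relation. Finally, replacing a subpath by a proportional one does not change whether a path lies in $I$.
\end{proof}

For instance, suppose that $A$ is graded by a group as in Section~\ref{pi1}, and that the homogeneous components of each $A(x,y)$ have dimension at most one. Then the presentation is binomial and cancellative. This covers schurian algebras, monomial algebras, quantum complete intersections and Beilinson algebras, with their usual presentations.

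\begin{lemma}\label{tail}
Suppose that $Q$ has no oriented cycles and that $(Q,I)$ is homotopy coherent. Then $(Q,I)$ is right compatible if and only if, in every factorization $s=vu$ in $\Sigma$, the class $u$ is determined by $s$ and $o(u)$. In this case one can take $\tau(s,vsu)=u$.
\end{lemma}

\begin{proof}
If the condition holds, then $\tau(s,vsu)=u$ is well defined and has the required properties. Conversely, let $\tau$ be given, let $s=vu$ and put $x=o(u)$. As there are no oriented cycles, $\tau(e_x,u)=u$ and $\tau(u,s)$ is trivial. The chain $e_x\ge u\ge s$ then gives $u=\tau(e_x,s)$.
\end{proof}

In particular, if $Q$ has no oriented cycles, a presentation which is right compatible and satisfies the dual condition of left compatibility is cancellative.

The next result separates the role of compatibility from the rest of the problem. Part (a) is a cohomological form of Reynaud's surjection of fundamental groups \cite{Re2}. Part (b) is implicit in \cite[Lemma 14]{R}, and we give a short proof.

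\begin{proposition}\label{T}
Let $(Q,I)$ be homotopy coherent. The map $H^n(T^*):H^n(\Sigma)\to H^n(X)$ is
\begin{itemize}
\item[(a)] injective for $n\le1$;
\item[(b)] injective for all $n$ if $(Q,I)$ is right compatible;
\item[(c)] bijective for all $n$ if, in addition, $Q$ has no oriented cycles.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Every element of $\Sigma$ lies below some $e_x$, which settles $n=0$. Let $f$ be a $1$-cocycle with $fT=h\partial$. Extend $h$ by zero to $\Sigma$ and subtract $h\delta$ from $f$. We may thus assume that $fT=0$. Writing $f(s\ge s)=0$, we can then put
\[\varphi(s)=f(e_{o(s)}\ge s)=f(e_{t(s)}\ge s).\]
The cocycle identity gives $f(s\ge su)=\varphi(su)-\varphi(s)$ and $f(s\ge vs)=\varphi(vs)-\varphi(s)$. Applied to $s\ge su\ge vsu$, it now gives $f=\varphi\delta$.

(b) Define $U:C_*(\Sigma)\to C_*(X)$ by $U(s)=t(s)$ and
\[U(s_0>\dots>s_n)=(\tau(s_0,s_1),\dots,\tau(s_{n-1},s_n)),\]
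read as zero if some entry is trivial. Omitting $s_i$ corresponds to applying $d_i$. If the $i$-th entry is trivial, the faces $d_{i-1}$ and $d_i$ cancel and all other faces keep a trivial entry. So $U$ is a morphism of complexes.

Assign to the chain $s_0>\dots>s_n$ the subposet $\{s:s\ge s_n\}$. It has a least element, so it is acyclic, and it contains the subposets assigned to the faces of the chain. This carrier carries the identity. It also carries $TU$, because $\tau(s_0,s_n)\ge s_n$. Both maps preserve the augmentation, so they are chain homotopic by the acyclic carrier theorem \cite[Theorem 13.3]{Mu}. Hence $U^*T^*$ is the identity in cohomology.

(c) Take $\tau$ as in Lemma~\ref{tail}. Then $U$ kills each chain of $T\sigma$ which involves a left multiplication, and sends the remaining chain to $\sigma$. Thus $UT$ is the identity.
\end{proof}

\section{Main results}

\subsection{Regular cells}

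In this subsection and the next, coherence and compatibility are not assumed.

\begin{definition}
A cell $\sigma=(s_1,\dots,s_n)$ is \emph{thin} if $A_{s_1},\dots,A_{s_n}$ and $A_{|\sigma|}$ are one-dimensional. Vertices are thin. For $n\ge1$, the cell $\sigma$ is \emph{regular} if
\begin{itemize}
\item[(i)] $\sigma$ and all the $d_i\sigma$ are thin;
\item[(ii)] $s_1r=|\sigma|$ implies $r=|d_0\sigma|$, and $rs_n=|\sigma|$ implies $r=|d_n\sigma|$.
\end{itemize}
We denote by $H_n^{\reg}(X)\subseteq H_n(X)$ the subspace represented by cycles which are linear combinations of regular cells.
\end{definition}

\begin{theorem}\label{regular}
Let $(Q,I)$ be any presentation and let $n\ge1$. Every class in the kernel of $H^n(\Psi):H^n(X)\to\HH^n(A)$ vanishes on $H_n^{\reg}(X)$. In particular,
\[\dim\HH^n(A)\ge\dim H_n^{\reg}(X).\]
We have $H_n^{\reg}(X)=H_n(X)$, so that $H^n(\Psi)$ is injective, in each of the following cases:
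\begin{itemize}
\item[(a)] $n=1$;
\item[(b)] the presentation is cancellative and binomial;
\item[(c)] $\Psi^{n-1}$ is surjective.
\end{itemize}
In case \textup{(b)}, $\Psi$ is a split monomorphism of complexes.
\end{theorem}

\begin{proof}
Let $g\in C^m(A)$ and let $\sigma=(s_1,\dots,s_m)$ be a thin cell. Choose $0\ne a_i\in A_{s_i}$, so that $a_1\cdots a_m$ spans $A_{|\sigma|}$. Define the scalar $\pi(g)(\sigma)$ by requiring that the component of $g(a_1,\dots,a_m)$ in $A_{|\sigma|}$ be $\pi(g)(\sigma)a_1\cdots a_m$. It does not depend on the choice of the $a_i$. For a vertex, let $\pi(g)(x)$ be the coefficient of $e_x$ in $g(e_x)$. On cells which are not thin put $\pi(g)=0$.

We claim that, for a regular $n$-cell $\sigma$, $f\in C^n(X)$ and $g\in C^{n-1}(A)$,
\begin{equation}\label{pi}
\pi(\Psi f)(\sigma)=f(\sigma),\qquad\pi(bg)(\sigma)=\pi(g)(\partial\sigma).
\end{equation}
The first equality is clear. For the second, take components in $A_{|\sigma|}$ in the formula for $(bg)(a_1,\dots,a_n)$. The component of $a_1g(a_2,\dots,a_n)$ comes from the components of $g(a_2,\dots,a_n)$ in those $A_r$ with $s_1r=|\sigma|$. By (ii) only $r=|d_0\sigma|$ occurs, so this component is $\pi(g)(d_0\sigma)a_1\cdots a_n$. The last term is symmetric. For $0<i<n$, the $i$-th term contributes $(-1)^i\pi(g)(d_i\sigma)a_1\cdots a_n$, because $d_i\sigma$ is thin. This proves \eqref{pi}.

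If $\Psi f=bg$ and $z$ is a cycle made of regular cells, then \eqref{pi} gives $f(z)=\pi(g)(\partial z)=0$. This is the first assertion, and the inequality follows by duality.

(a) Arrows are regular $1$-cells. The identity $\partial([w],[\alpha])=[\alpha]-[w\alpha]+[w]$ shows by induction that, modulo boundaries, every $1$-cell is a sum of arrows.

(b) By Lemma~\ref{binomial} and cancellation, all cells of positive dimension are regular. By \eqref{pi}, $\pi$ is a morphism of complexes and a left inverse of $\Psi$.

(c) We may assume that $n\ge2$. Let $(r_1,\dots,r_{n-1})$ be a cell going from $x$ to $y$. The space
\[\Hom_k(A_{r_1}\otimes\dots\otimes A_{r_{n-1}},A(x,y))\]
is a direct factor of $C^{n-1}(A)$, and the image of $\Psi^{n-1}$ projects onto a line in it. So this space is one-dimensional. Hence the cell is thin, and there is only one class from $x$ to $y$.

Apply this to the faces of an $n$-cell $\sigma$. Each entry of $\sigma$ is an entry of $d_0\sigma$ or of $d_n\sigma$, and $|\sigma|=|d_1\sigma|$, so (i) holds. A class $r$ as in (ii) is parallel to $|d_0\sigma|$, respectively to $|d_n\sigma|$, and hence equal to it. Thus all $n$-cells are regular.
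\end{proof}

\subsection{Degree two}

In degree two no bound on $\dim A_s$ is needed.

\begin{theorem}\label{two}
If the arrows of $(Q,I)$ cancel, then $H^2(\Psi):H^2(X)\to\HH^2(A)$ is injective. This applies to every cancellative presentation and to every presentation of a constricted algebra.
\end{theorem}

\begin{proof}
Let $f$ be a $2$-cocycle with $\Psi f=bg$. For every $2$-cell $(s,r)$ we have
\begin{equation}\label{leibniz}
g(aa')=g(a)a'+ag(a')-f(s,r)aa'\qquad(a\in A_s,\ a'\in A_r).
\end{equation}
For a non-zero path $w=\alpha_1\cdots\alpha_l$ with $l\ge1$, put
\[c(w)=\sum_{i=1}^{l-1}f([\alpha_1\cdots\alpha_i],[\alpha_{i+1}]).\]
Induction on $l$ in \eqref{leibniz} gives
\begin{equation}\label{expand}
g(\overline w)=\sum_{i=1}^l\overline\alpha_1\cdots\overline\alpha_{i-1}\,g(\overline\alpha_i)\,\overline\alpha_{i+1}\cdots\overline\alpha_l-c(w)\overline w.
\end{equation}

For each arrow $\alpha$, the element $g(\overline\alpha)$ is a multiple $\mu(\alpha)\overline\alpha$ plus a combination of images of other paths $p$ parallel to $\alpha$. Since arrows cancel, replacing $\alpha_i$ by such a $p$ in $w$ gives a path which lies in $I$ or is not equivalent to $w$. By \eqref{expand}, the component of $g(\overline w)$ in $A_{[w]}$ is therefore $\lambda(w)\overline w$, where
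\[\lambda(w)=\sum_{i=1}^l\mu(\alpha_i)-c(w).\]
In other words, $\overline w$ is an eigenvector, with eigenvalue $\lambda(w)$, of the endomorphism of $A_{[w]}$ given by $g$ followed by the projection.

If $w,w'$ are non-trivial and $ww'$ is non-zero, the cocycle identity and induction on the length of $w'$ give $c(ww')=c(w)+c(w')+f([w],[w'])$. Hence
\begin{equation}\label{lambda}
\lambda(ww')=\lambda(w)+\lambda(w')-f([w],[w']).
\end{equation}

Put $\lambda(e_x)=0$, and consider the equivalence relation ``$w\equiv w'$ and $\lambda(w)=\lambda(w')$''. It satisfies (b) by \eqref{lambda}. It also satisfies (a). Indeed, a minimal relation is a linear dependence among eigenvectors of one endomorphism. The terms with a given eigenvalue then sum to zero, so by minimality only one eigenvalue occurs.

Since $\equiv$ is the smallest relation satisfying (a) and (b), the function $\lambda$ is constant on classes. It is thus a $1$-cochain on $X$, and \eqref{lambda} says that $f=\lambda\partial$.
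\end{proof}

\subsection{The morphism $\HH^n(A(\Sigma))\to\HH^n(A)$}

\begin{theorem}\label{main}
Let $(Q,I)$ be a homotopy coherent presentation of $A$. Then $\HH(\Phi^n)$ is injective for $n\le1$. If $(Q,I)$ is right compatible, then $\HH(\Phi^n)$ is injective
\begin{itemize}
\item[(a)] for $n=2$, if the arrows cancel, in particular if $(Q,I)$ is cancellative or $A$ is constricted;
\item[(b)] for all $n$, if $(Q,I)$ is cancellative and binomial;
\item[(c)] for every $n\ge1$ such that $H_n^{\reg}(X)=H_n(X)$, in particular whenever $\Phi^{n-1}$ is surjective.
\end{itemize}
\end{theorem}

\begin{proof}
We have $\HH(\Phi^n)=H^n(\Psi)\circ H^n(T^*)$. The map $H^n(T^*)$ is injective by Proposition~\ref{T}. The map $H^n(\Psi)$ is injective for $n=0$ because $\Psi$ is injective, and in the other cases by Theorems~\ref{regular} and~\ref{two}. For (c), note that if $\Phi^{n-1}$ is surjective then so is $\Psi^{n-1}$.
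\end{proof}

\begin{theorem}\label{sharp}
Let $n\ge0$, and let $\mathcal H$ be a subset of the three conditions ``right compatible'', ``cancellative'' and ``binomial''. The morphism $\HH(\Phi^n)$ is injective for all homotopy coherent presentations satisfying $\mathcal H$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $n\le1$;
\item[(b)] $n=2$ and $\mathcal H$ contains the first two conditions;
\item[(c)] $\mathcal H$ contains all three conditions.
\end{itemize}
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem~\ref{main}. Suppose that none of (a), (b), (c) holds, so that $n\ge2$. If $\mathcal H$ omits right compatibility, Example~\ref{exA} is a counterexample. If it omits cancellation, use Example~\ref{exB}. Otherwise $n\ge3$ and $\mathcal H$ consists of the first two conditions, and we use Example~\ref{exC}. In the last two examples, take for $P$ the face poset of a triangulated sphere of dimension $n-2$, respectively $n$.
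\end{proof}

\subsection{The morphism $H^2(\pi_1(Q,I),k^+)\to\HH^2(A)$}

The cancellation hypothesis of Theorem~\ref{two} can be removed by passing from $X$ to the fundamental group and choosing the presentation well.

Let $G=\pi_1(Q,I)$. Choose walks $\omega_x$ from $x_0$ to each vertex $x$, with $\omega_{x_0}$ trivial. Give a walk $w$ from $x$ to $y$ the degree $[\omega_xw\omega_y^{-1}]\in G$. This defines a grading $A=\bigoplus_{\gamma\in G}A^\gamma$. The formula
\[\Theta(f)(a_1,\dots,a_n)=f(\gamma_1,\dots,\gamma_n)\,a_1\cdots a_n\qquad(a_i\in A^{\gamma_i}\cap\rad A)\]
defines a morphism from the standard cochain complex of $G$, with trivial coefficients $k^+$, to $C^*(A)$. In degree one it induces the embedding of \cite{AP,PS}.

Let $\mathcal D(\nu)$ be the decomposition of $A$ into the non-zero spaces $e_xA^\gamma e_y$. Each summand is spanned by the paths of one homotopy class. We call $\nu$ \emph{maximal} if there is no presentation $\nu'$ such that $\mathcal D(\nu')$ strictly refines $\mathcal D(\nu)$. Maximal presentations exist, since there are at most $\dim A$ summands.

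\begin{theorem}\label{group}
Suppose that $Q$ has no loops or that $k$ has characteristic zero. For every maximal presentation $(Q,I)$ of $A$, the morphism
\[H^2(\Theta):H^2(\pi_1(Q,I),k^+)\to\HH^2(A)\]
is injective.
\end{theorem}

\begin{proof}
Let $f$ be a normalized $2$-cocycle of $G$ with $\Theta f=bg$. Extend $g$ to $A$ by $g(E)=0$. Then
\begin{equation}\label{twisted}
g(aa')=g(a)a'+ag(a')-f(\gamma,\gamma')aa'\qquad(a\in A^\gamma,\ a'\in A^{\gamma'}).
\end{equation}
Since $G$ is a group, the degree-preserving component of $g$ satisfies the same identity. So we may assume that $g$ preserves every $e_xA^\gamma e_y$.

\smallskip
\noindent\textit{Step 1}. We show that $g(\rad A)\subseteq\rad A$. By \eqref{twisted} it suffices to consider the image $a$ of an arrow. The claim is clear unless the arrow is a loop, at a vertex $x$ say, and then $k$ has characteristic zero. Suppose that $g(a)$ is congruent to $ce_x$ modulo $\rad A$, with $c\ne0$. Then $a\in A^1$, and $g$ is a derivation on $A^1$. Choose $m$ with $a^m=0$. By the Leibniz rule, $g^m(a^m)$ is congruent to $m!\,c^me_x$ modulo $\rad A$, a contradiction.

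\smallskip
\noindent\textit{Step 2}. Let $\widetilde G=G\times k$ be the central extension with product
\[(\gamma,\lambda)(\gamma',\lambda')=(\gamma\gamma',\lambda+\lambda'-f(\gamma,\gamma')).\]
Let $A^{(\gamma,\lambda)}$ be the generalized eigenspace of $g$ on $A^\gamma$ for the eigenvalue $\lambda$. By \eqref{twisted}, the multiplication $A^\gamma\otimes A^{\gamma'}\to A^{\gamma\gamma'}$ intertwines $g\otimes1+1\otimes g-f(\gamma,\gamma')$ with $g$. Hence the spaces $A^{(\gamma,\lambda)}$ form a $\widetilde G$-grading of $A$, in which the $e_x$ have trivial degree. By Step 1, $\rad A$ is homogeneous for this grading.

\smallskip
\noindent\textit{Step 3}. For all $x,y$, choose $\widetilde G$-homogeneous elements of $e_x(\rad A)e_y$ which form a basis modulo $\rad^2A$. They define a presentation $\nu'$. By Section~\ref{pi1}, each summand of $\mathcal D(\nu')$ lies in one space $e_xA^{(\gamma,\lambda)}e_y$. So $\mathcal D(\nu')$ refines $\mathcal D(\nu)$, and by maximality they are equal. Therefore each summand of $\mathcal D(\nu)$ is $\widetilde G$-homogeneous.

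In particular, the images of the arrows under $\nu$ are $\widetilde G$-homogeneous. By Section~\ref{pi1} again, the $\widetilde G$-degree of closed walks at $x_0$ defines a homomorphism $G\to\widetilde G$. Its first coordinate is the identity of $G$. Thus the extension splits, and $f$ is a coboundary.
\end{proof}

Examples~\ref{exD} and~\ref{exE} show that neither maximality nor the hypothesis on $Q$ and $k$ can be omitted. Example~\ref{exC} shows that the statement fails in every degree $n\ge3$.

\section{Examples}

\begin{example}[Cancellative and binomial, not right compatible]\label{exA}
Let $n\ge2$, let $Q$ be the oriented cycle with two vertices, and let $I$ be generated by the paths of length $n+1$. The presentation is monomial, hence binomial and cancellative.

There are two paths of each length $0,\dots,n$, and each of them lies above both paths of the next length. So the order complex of $\Sigma$ is an $n$-sphere, and $H^n(\Sigma)=k$. On the other hand, $X$ has exactly two $n$-cells. For each of them, $d_1\sigma$ occurs once in $\partial\sigma$ and is not a face of the other. Hence $H^n(X)=0$, and $\HH(\Phi^n)=0$.

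By Proposition~\ref{T}, this presentation is not right compatible. All presentations of this algebra have the same ideal. So the assertion of \cite[Proposition 10(a)]{R}, that monomial algebras admit right compatible presentations, needs a restriction on oriented cycles.
\end{example}

\begin{example}[Right compatible and binomial, not cancellative]\label{exB}
Let $P$ be a non-empty finite poset, let $V=k\alpha\oplus k\beta$, and let $q_1\ne q_2$ be non-zero scalars. Let $A$ have vertices $P\sqcup\{0,1,2\}$. Put $A(x,x)=k$ and, for $p>p'$ in $P$ and $i=1,2$,
\[A(p,p')=k,\qquad A(p,0)=V,\qquad A(p,i)=k,\qquad A(0,i)=k\gamma_i.\]
All other spaces are zero. The elements $1\in A(p,p')$ act on the left as identity maps, and the products $A(p,0)\times A(0,i)\to A(p,i)$ are given by $\alpha\gamma_i=q_i$ and $\beta\gamma_i=1$.

Present $A$ by the Hasse quiver of $P$, two arrows $\alpha,\beta$ from each minimal element to $0$, and the arrows $\gamma_i$. Every path maps to a non-zero multiple of a basis element, so the presentation is binomial. A class is determined by its end points, together with the letter $\alpha$ or $\beta$ if it goes from $P$ to $0$. By Lemma~\ref{tail} the presentation is right compatible, so $H^*(T^*)$ is bijective by Proposition~\ref{T}. We claim that
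\[\dim\ker\HH(\Phi^n)\ge\dim H^{n-2}(P)\qquad\text{for all }n\ge2.\]

For a chain $c=(p_0>\dots>p_{n-2})$ and $\xi\in\{\alpha,\beta\}$, let $(c,\xi,\gamma_i)$ be the $n$-cell with vertices $p_0,\dots,p_{n-2},0,i$ and letter $\xi$. Given a cocycle $h\in C^{n-2}(P)$, define $f_h\in C^n(X)$ by $f_h(c,\alpha,\gamma_1)=h(c)$, and by zero on all other cells. Define $\theta:V\to V$ by
\[\theta(\alpha)=\frac{q_1}{q_1-q_2}(\alpha-q_2\beta),\qquad\theta(\beta)=0.\]
Then $\theta(\alpha)\gamma_1=\alpha\gamma_1$ and $\theta(\alpha)\gamma_2=0$. Let $g\in C^{n-1}(A)$ be given by
\[g(1,\dots,1,v)=h(c)\theta(v)\in A(p_0,0)\]
on the tensors with vertex sequence $(c,0)$, and by zero on all other vertex sequences.

On tensors ending at $0$, the cochain $bg$ vanishes because $h$ is a cocycle. On tensors with vertex sequence $(c,0,i)$ only its last term survives, and it equals $(-1)^nh(c)\theta(v)\gamma_i$. On all other tensors each term is zero. Thus $\Psi f_h=(-1)^nbg$. As $\Psi$ is injective, $f_h$ is a cocycle.

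If $z\in C_{n-2}(P)$ is a cycle, then
\[\zeta=(z,\alpha,\gamma_1)-(z,\beta,\gamma_1)-(z,\alpha,\gamma_2)+(z,\beta,\gamma_2)\]
is a cycle of $X$. Indeed, the faces omitting $0$ do not depend on $\xi$, and those omitting $i$ do not depend on $i$. The remaining faces cancel because $\delta z=0$ when $n\ge3$, and do not depend on $\xi$ when $n=2$. Since $f_h(\zeta)=h(z)$, the cocycle $f_h$ is a coboundary only if $h$ is one. This proves the claim.

When $P$ is a point, $A$ has dimension $10$, its relations are $(\alpha-q_i\beta)\gamma_i$ for $i=1,2$, and $\HH(\Phi^2)$ is not injective.
\end{example}

\begin{example}[Right compatible and cancellative, not binomial]\label{exC}
Let $P$ be a finite connected poset with Hasse quiver $\Gamma$. For each pair $x>y$ which is not joined by an arrow, add a vertex $m_{xy}$ and arrows $\alpha_{xy}:x\to m_{xy}$ and $\beta_{xy}:m_{xy}\to y$. The resulting quiver $Q$ is the Hasse quiver of a poset $P'\supseteq P$. The retraction $m_{xy}\mapsto y$ preserves the order and sends each element to a smaller or equal one. So $P'$ is homotopy equivalent to $P$.

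Let $I$ be generated by the elements
\[\rho_{xy}=\alpha_{xy}\beta_{xy}-\sum_w\lambda_ww,\]
where $w$ runs over the paths of $\Gamma$ from $x$ to $y$, and the $\lambda_w$ are non-zero scalars with sum $1$. Put $A=kQ/I$. The words $\alpha_{xy}\beta_{xy}$ have no overlaps. By the diamond lemma \cite{Be}, the paths containing none of them form a basis of $A$. In particular the paths of $\Gamma$ are linearly independent in $A$, so each $\rho_{xy}$ is a minimal relation.

The coefficients of $\rho_{xy}$ sum to zero, so $A$ maps onto the incidence algebra of $P'$. Hence no path lies in $I$, and the presentation is homotopy coherent. Any two parallel paths of $Q$ are equivalent: first use the $\rho_{xy}$ to remove the subpaths $\alpha_{xy}\beta_{xy}$, and then note that distinct parallel paths of $\Gamma$ occur in a common $\rho_{xy}$. Thus the presentation is cancellative and right compatible, and $X$ is the order complex of $P'$. By Proposition~\ref{T},
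\[\HH^*(A(\Sigma))\cong H^*(P).\]

We next show that $A$ has global dimension at most two. The simple module $S_x$ has the standard exact sequence
\[\bigoplus_ye_yA\longrightarrow\bigoplus_{o(\alpha)=x}e_{t(\alpha)}A\longrightarrow e_xA\longrightarrow S_x\longrightarrow0,\]
where the first sum is indexed by the relations $\rho_{xy}$ starting at $x$, and the second by arrows. The first map sends $(c_y)_y$ to an element whose component at $\alpha_{xy}$ is $\overline\beta_{xy}c_y$. Left multiplication by $\beta_{xy}$ sends the basis paths starting at $y$ to distinct basis paths. So the first map is injective. By \cite[1.5]{H}, the projective dimension of $A$ as a bimodule equals its global dimension. Therefore
\[\HH^n(A)=0\qquad\text{for all }n\ge3.\]
So $\HH(\Phi^n)$ is injective for $n\le2$ by Theorem~\ref{main}, and it is zero for $n\ge3$.

The algebra $A$ is constricted. Up to an inner automorphism and a relabelling of $Q$, any other presentation is therefore obtained by rescaling the arrows, compare \cite{BM}. Such a change affects neither $\Sigma$ nor the fundamental group. Hence, if $n\ge3$ and $H^n(P)\ne0$, no presentation of $A$ makes $\HH(\Phi^n)$ injective.

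The homotopy relation of $(Q,I)$ is that of the incidence algebra of $P'$, so $\pi_1(Q,I)\cong\pi_1(P)$ by \cite{Re1}. Let $P$ be the face poset of a triangulated $n$-torus, with $n\ge3$. Then every presentation has $H^n(\pi_1(Q,I),k^+)=k$, while $\HH^n(A)=0$.
\end{example}

The last two examples concern Theorem~\ref{group}. The first one uses the device of changing the fundamental group by means of bypasses, as in \cite{BC}.

\begin{example}[A presentation which is not maximal]\label{exD}
Let $Q$ have arrows $\beta_1,\beta_2,\beta_3:1\to2$, arrows $\gamma_1,\gamma_2,\gamma_3:2\to3$, arrows $\alpha_{ij}:1\to3$ for $1\le i<j\le3$, and an arrow $\varepsilon:3\to4$. Let $I$ be spanned by the three elements $(\alpha_{ij}-\beta_i\gamma_j-\beta_j\gamma_i)\varepsilon$.

Contract the tree $\{\beta_1,\gamma_1,\varepsilon\}$. The relations $\alpha_{ij}=\beta_i\gamma_j=\beta_j\gamma_i$ of the fundamental group eliminate the $\alpha_{ij}$ and reduce to $\gamma_i=\beta_i$ and $\beta_2\beta_3=\beta_3\beta_2$. So $\pi_1(Q,I)=\mathbb Z^2$, and $H^2(\pi_1(Q,I),k^+)=k$.

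However, $A$ also has the monomial presentation with relations $\alpha_{ij}\varepsilon$. In its minimal bimodule resolution, a $2$-cochain assigns to each relation $\alpha_{ij}\varepsilon$ an element of $A(1,4)$. This element has the form $p_{ij}\varepsilon$, with $p_{ij}$ a combination of paths through the vertex $2$. The cochain is then the coboundary of $\alpha_{ij}\mapsto p_{ij}$. Hence $\HH^2(A)=0$.
\end{example}

\begin{example}[Loops in positive characteristic]\label{exE}
Let $k$ have characteristic $p>0$, let $Z=k[\xi]/(\xi^p)$, and put $q=1+\xi$, so that $q^p=1$. Let $A$ be the $Z$-algebra generated by $\alpha,\beta$ with relations $\alpha^2=\beta^2=0$ and $\alpha\beta=q\beta\alpha$. Present it by the three loops $\xi,\alpha,\beta$. It has the basis $q^i\beta^l\alpha^j$, with $i\in\mathbb Z/p$ and $j,l\in\{0,1\}$, and it is graded by $(j,l)\in\mathbb Z^2$.

Consider any presentation whose arrows are homogeneous for this grading. Its arrows are a generator $\xi'$ of the maximal ideal of $Z$, and elements $\alpha'\in Z^\times\alpha$ and $\beta'\in Z^\times\beta$. They satisfy
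\[\alpha'\beta'=\beta'\alpha'+\sum_{i=1}^{p-1}c_i\,\xi'^{\,i}\beta'\alpha',\qquad c_1\ne0.\]
The elements $\xi'^{\,i}\beta'\alpha'$, $0\le i<p$, are linearly independent, so this is a minimal relation. It makes $\xi'$ homotopic to the trivial path, and $\alpha'\beta'$ homotopic to $\beta'\alpha'$. So every such presentation has fundamental group $\mathbb Z^2$ and induces the given grading. In particular our presentation is maximal.

The cocycle $f((j,l),(j',l'))=jl'$ of $\mathbb Z^2$ is not symmetric, so it is not a coboundary. Define $g(q^i\beta^l\alpha^j)=i\,q^i\beta^l\alpha^j$. For basis elements $a,a'$ of degrees $(j,l)$ and $(j',l')$ we have
\[g(aa')=g(a)a'+ag(a')+jl'\,aa'.\]
Thus $\Theta f=-bg$, and $H^2(\Theta)$ is not injective.
\end{example}

\begin{thebibliography}{99}

\bibitem{AP} I. Assem and J. A. de la Pe\~na, `The fundamental groups of a triangular algebra', {\em Comm. Algebra} 24 (1996), 187--208.

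\bibitem{BM} M. J. Bardzell and E. N. Marcos, `$H^1$ and presentations of finite dimensional algebras', {\em Representations of algebras (S\~ao Paulo, 1999)}, Lecture Notes in Pure and Appl. Math. 224, Dekker, 2002, 31--38.

\bibitem{Be} G. M. Bergman, `The diamond lemma for ring theory', {\em Adv. Math.} 29 (1978), 178--218.

\bibitem{BR} B. Briggs and L. Rubio y Degrassi, `Maximal tori in $\HH^1$ and the fundamental group', {\em Int. Math. Res. Not.} (2023), no. 7, 5538--5568.

\bibitem{B} J. C. Bustamante, `The classifying space of a bound quiver', {\em J. Algebra} 277 (2004), 431--455.

\bibitem{BC} J. C. Bustamante and D. Castonguay, `Fundamental groups and presentations of algebras', {\em J. Algebra Appl.} 5 (2006), 549--562.

\bibitem{C} C. Cibils, `Cohomology of incidence algebras and simplicial complexes', {\em J. Pure Appl. Algebra} 56 (1989), 221--232.

\bibitem{FGM} D. R. Farkas, E. L. Green and E. N. Marcos, `Diagonalizable derivations of finite-dimensional algebras II', {\em Pacific J. Math.} 196 (2000), 341--352.

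\bibitem{GS} M. Gerstenhaber and S. D. Schack, `Simplicial cohomology is Hochschild cohomology', {\em J. Pure Appl. Algebra} 30 (1983), 143--156.

\bibitem{H} D. Happel, `Hochschild cohomology of finite-dimensional algebras', {\em Lecture Notes in Math.} 1404, Springer, 1989, 108--126.

\bibitem{LM} P. Le Meur, `On maximal diagonalizable Lie subalgebras of the first Hochschild cohomology', arXiv:math/0701283.

\bibitem{Lo} J. Lodder, `Hochschild and simplicial cohomology', arXiv:1802.03076.

\bibitem{MP} M. I. R. Martins and J. A. de la Pe\~na, `Comparing the simplicial and the Hochschild cohomologies of a finite dimensional algebra', {\em J. Pure Appl. Algebra} 138 (1999), 45--58.

\bibitem{Mu} J. R. Munkres, {\em Elements of algebraic topology}, Addison-Wesley, 1984.

\bibitem{PS} J. A. de la Pe\~na and M. Saor\'\i n, `On the first Hochschild cohomology group of an algebra', {\em Manuscripta Math.} 104 (2001), 431--442.

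\bibitem{R} M. J. Redondo, `Hochschild cohomology via incidence algebras', {\em J. London Math. Soc.} (2) 77 (2008), 465--480. Statement numbers refer to arXiv:math/0611542.

\bibitem{Re1} E. Reynaud, `Algebraic fundamental group and simplicial complexes', {\em J. Pure Appl. Algebra} 177 (2003), 203--214.

\bibitem{Re2} E. Reynaud, `Incidence algebras and algebraic fundamental group', {\em AMA Algebra Montp. Announc.} (2003), Paper 7.

\bibitem{ST} I.-I. Simion and C.-C. Todea, `Hochschild cohomology of some finite category algebras as simplicial cohomology', arXiv:2206.09110.

\bibitem{X} F. Xu, `Hochschild and ordinary cohomology rings of small categories', {\em Adv. Math.} 219 (2008), 1872--1893.

\end{thebibliography}

\end{document}
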